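\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Eu}{Eu}

\begin{document}

\title[A L\^e--Greuel formula]{A L\^e--Greuel formula for determinantal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

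\begin{abstract}
We prove that the top polar multiplicity of a determinantal singularity, and more generally the index of a $1$-form on it, is the length of a single explicit module, for matrices of every size and rank. The Euler characteristic of the smoothing and the Whitney equisingularity of a family can therefore be read from colengths on the singularities themselves.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about computing the invariants which govern the topology and the equisingularity of determinantal singularities. For an isolated hypersurface singularity the basic invariant is the Milnor number, and it is the colength of the Jacobian ideal. For an isolated complete intersection singularity $X^d\subset\C^q$ the basic invariant is the \emph{top polar multiplicity} $m_d(X)$, the number of critical points of a general linear form on a smoothing. L\^e \cite{Le} and Greuel \cite{Gr} proved that it too is a colength. Combined with the theorem of Buchsbaum and Rim \cite{BR}, their formula reads
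\begin{equation}\label{icis}
m_d(X)=\dim_\C\cO_X^{\,q-d}/JM_H ,
\end{equation}
where $JM_H$ is generated by the derivatives of the equations of $X$ along a general hyperplane $H$. The right side involves no deformation of $X$ and no limit.

Now let $X=M^{-1}(S)$, where $M$ is a matrix of functions and $S$ is the variety of matrices of at most a given rank. Gaffney and Rangachev \cite{GR} replaced the free module in \eqref{icis} by the module $N=N(X)$ of first order determinantal deformations. For smoothable $X$ they showed that
\begin{equation}\label{gr}
m_d(X)=e(JM(X),N)+M\cdot\Gamma_d(S).
\end{equation}
The first term is the multiplicity of the pair formed by the Jacobian module and $N$. The second is the intersection number of $M$ with a polar variety of $S$. For maximal minors they expressed the second term as a double alternating sum of colengths. The first term is an asymptotic invariant, and was left as it stands.

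The role of $m_d$ has since been established for all ranks \cite{NOT1,NOT2,GGR,GRu} and for symmetric matrices \cite{GMo}; see \cite{FZ} for a survey. Formulas like \eqref{icis}, however, have been found only in special cases. Mond and van Straten \cite{MvS} gave one for curves. Goryunov and Mond \cite{GoM} treated determinantal hypersurfaces in few variables. Damon and Pike \cite{DP} wrote the vanishing Euler characteristic as a combination of lengths for a short list of small matrices. The general formula of Zach \cite{Z} is an Euler characteristic of a derived direct image from the Nash transform. The obvious candidate $\dim N/JM_H$ gives the wrong answer, as section 6 shows.

We prove that the right formula uses a power of $N$, with exponent about half the dimension. Let $M$ have size $(n+k)\times n$ with $k\ge1$, and let $X$ be defined by the minors of size $m+1$, for any $m$. Let $P$ be the $\cO_X$-module of rank one generated by the columns of the matrix of $m\times m$ minors. Then
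\begin{equation}\label{main}
m_d(X)=\dim_\C\frac{P^{k-1}N^{p}}{P^{k-1}N^{p-1}JM_H},\qquad p=\lceil d/2\rceil .
\end{equation}
For Cohen--Macaulay singularities of codimension two we have $k=1$, and the factor $P$ disappears. For maximal minors, the module in \eqref{main} is one bihomogeneous piece of a Jacobian ring of the function $y^tM(x)z$.

The main theorem, Theorem \ref{thm:main}, is more general than \eqref{main}. It computes the index of any $1$-form with an isolated zero. It needs $X$ to be only essentially isolated, so $X$ may be nonsmoothable or have a singular locus of positive dimension. It also applies to square, symmetric and skew-symmetric matrices. For symmetric matrices and odd $d\ge3$ the result is less explicit: the module must first be saturated, though this is done once for all $M$ of the given size and number of variables.

The proof shows that the module is pulled back from a Cohen--Macaulay module on a space of $1$-jets. We push forward a Buchsbaum--Rim type complex from a resolution of $S$, following the method of Kempf, Lascoux and Weyman \cite{W}. One half of the complex behaves well when $p$ is small and the other half when $p$ is large. Bott's theorem shows that the two ranges just meet. The idea of choosing a twist which makes a direct image complex short is used for resultants by Weyman and Zelevinsky \cite{WZ}. Quotients $I^p/JI^{p-1}$ appear as Cohen--Macaulay modules on residual intersections in work of Eisenbud and Ulrich \cite{EU}.

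The sections are arranged as follows.

Section 2 fixes the setting and defines the modules. Section 3 realizes the powers of $N$ as spaces of sections on a resolution of $S$, and proves two vanishing results. Section 4 proves the formula.

Section 5 draws the consequences. The second term of \eqref{gr} is a single colength and the first is a difference of two. Colengths also determine the Euler characteristic of the smoothing and decide Whitney equisingularity. Section 6 revisits two examples from \cite{GR}, which show that both the exponent $p$ and the factor $P$ are needed.

\section{Determinantal singularities, indices and modules}

Let $V=\C^n$. We consider three types of spaces $U$ of matrices:
\begin{itemize}
\item[(G)] $U=\Hom(V,W)$, where $W=\C^{n+k}$ and $k\ge0$;
\item[(S)] $U=\Sym^2V^*$, with $W=V^*$;
\item[(A)] $U=\bigwedge^2V^*$, with $W=V^*$.
\end{itemize}
We view a matrix both as a map $V\to W$ and as a bilinear form on $V\times W^*$. Let $\Sigma_\rho$ be the set of matrices with kernel of dimension $\rho$. These strata are the orbits of $GL(V)\times GL(W)$ in type (G), and of $GL(V)$ in the other types. The normal space $\cN_A$ to the stratum through $A$ is obtained by restricting the forms in $U$ to $\ker A\times\ker A^t$.

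Fix $r\ge1$, and put $S=\overline\Sigma_r$ and $m=n-r$. In type (A), $m$ is even and $r\ge2$. The variety $S$ is Cohen--Macaulay. Its ideal is generated by minors, or by Pfaffians in type (A). Its codimension $c$ is $r(r+k)$, $\binom{r+1}2$ or $\binom r2$, according to the type. We assume $m>0$. This loses nothing, since a matrix can be enlarged by a constant invertible block.

Let $M\colon(\C^q,0)\to U$ be holomorphic with $M(0)\in S$, and suppose $d=q-c\ge1$. Following \cite{EG}, we call $X=M^{-1}(S)$ an \emph{essentially isolated determinantal singularity} (EIDS) if $M$ is transverse to the strata of $S$ off the origin. Then $X$ is reduced and Cohen--Macaulay of dimension $d$. A holomorphic form $\eta=\sum\eta_jdx_j$ has an \emph{isolated zero} on $X$ if its restrictions to the strata of $X\setminus\{0\}$ have no zeros near the origin. Together, the two conditions say that
\begin{equation}\label{onto}
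(dM_x,\eta_x)\colon\C^q\to\cN_{M(x)}\oplus\C\quad\text{is onto for all small }x\in X\setminus\{0\}.
\end{equation}

Consider the perturbations
\begin{equation}\label{perturb}
M_v=M+A_0+\sum x_jA_j,\qquad \eta_v=\eta+\sum v_jdx_j,
\end{equation}
where $v=(A_0,\dots,A_q,v_1,\dots,v_q)$ is small and general. The part $X_v$ of $M_v^{-1}(S)$ in a small ball is an \emph{essential smoothing} of $X$. The \emph{index} $\ind(\eta)$ is the number of zeros of $\eta_v$ on the open stratum $M_v^{-1}(\Sigma_r)$ of $X_v$. In \cite{EG} it is called the Poincar\'e--Hopf--Nash index. For a general linear form $l$ we put $m_d(X)=\ind(dl)$. We call $X$ \emph{smoothable} if $M(0)\in\Sigma_r$, or if $q$ is less than the codimension of $S\setminus\Sigma_r$ in $U$. In that case $X_v$ is smooth.

We now define the modules. For modules $E,F$ on a reduced space, $E^aF^i$ denotes $\Sym^aE\otimes\Sym^iF$ modulo torsion. For submodules of free modules this is the usual product of powers, formed as in the Rees algebra.

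Let $N$ be the Jacobian module of $S$. A matrix $B\in U$ gives an element of $N$, namely the derivative of the equations of $S$ in the direction $B$, and these elements generate $N$. Let $P$ be the image of
$$\textstyle\bigwedge^mA\colon\bigwedge^mV\otimes\cO_S\to\bigwedge^mW\otimes\cO_S .$$
Over $\Sigma_r$, the module $N$ is the normal bundle and $P$ is the line bundle $\det(V/\ker A)$. Composing the generators with $M$ gives submodules $N(X)$ and $P(X)$ of free $\cO_X$-modules. The first is the determinantal normal module of \cite{GR}. By the chain rule, the matrices $\xi_j=\partial M/\partial x_j$ give the generators of the Jacobian module $JM(X)\subset N(X)$.

\begin{definition}\label{def:R}
Define a graded module $\cR=\bigoplus_{i\ge0}\cR_i$ over $\cO_S\otimes\Sym U$ as follows.
\begin{itemize}
\item[(G)] $\cR_i=P^aN^i$, for a fixed integer $a\ge0$ with $|a-k|\le1$.
\item[(S)] $\cR_i=PN^i$.
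\item[(A)] $\cR_i=N^i$ for odd $r$, and $\cR_i=N^i+\theta N^{i-r/2}$ for even $r$.
\end{itemize}
Here negative powers are zero, and $\theta$ is the following section of $N^{r/2}$ over $\Sigma_r$. A conormal vector at $A$ is an element $\Xi\in\bigwedge^2\ker A$. The value of $\theta$ on it is the Pfaffian of $\Xi$ divided by the Pfaffian of the form induced by $A$ on $V/\ker A$. A volume form on $V$ makes this ratio a number.
\end{definition}

\begin{definition}\label{def:T}
Let $R=\bigoplus R_i$, where $R_i=M^*\cR_i=\cR_i\otimes_{\cO_U}\cO_q$. Let $\zeta$ be a variable of degree one. We put
$$T_p(X,\eta)=\big(R[\zeta]\,/\,(\xi_1+\eta_1\zeta,\dots,\xi_q+\eta_q\zeta)R[\zeta]\big)_p .$$
\end{definition}

If $\eta=dx_q$, the last relation eliminates $\zeta$, and we get
\begin{equation}\label{linear}
T_p(X,dx_q)=R_p/(\xi_1,\dots,\xi_{q-1})R_{p-1}.
\end{equation}

\begin{definition}\label{def:bal}
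An integer $p$ with $1\le p\le d$ is \emph{balanced} in each of the following cases:
\begin{enumerate}
\item $2p=d$, in any type;
\item $d\le2p\le d+2$, in type (G) with $a=k-1$;
\item $d-2\le2p\le d$, in type (G) with $a=k+1$;
\item $p$ is odd and $|2p-d|=1$, in type (A).
\end{enumerate}
\end{definition}

A balanced $p$ exists, for a suitable $a$, with two exceptions: type (S) with $d$ odd, and type (G) with $k=0$ and $d=1$. We deal with these at the end of section 4.

\section{The powers of the determinantal normal module}

In this section we describe $\cR$ on a resolution of $S$ and bound the cohomology of the dual bundles. We work algebraically.

Let $\G$ be the Grassmannian of $r$-planes $K\subset V$. Put $Q=V/K$ and $h=\det Q\cong\det K^*$. In type (G) we replace $\G$ by its product with the Grassmannian of $(r+k)$-planes $K'\subset W^*$, and put $Q'=W^*/K'$ and $h'=\det Q'$. Let $Z\subset U\times\G$ be the vector bundle of matrices $A$ with $K\subset\ker A$, and also $K'\subset\ker A^t$ in type (G). The projection $\pi\colon Z\to U$ is proper, has image $S$, and is an isomorphism over $\Sigma_r$.

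Restriction of forms gives a surjection from $U\otimes\cO_Z$ to a bundle $\cN$ of rank $c$, which extends the normal bundle of $\Sigma_r$. We choose a line bundle $L$ as in the table, and put $L'=\omega_Z\otimes\det\cN\otimes L^{-1}$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
 &\text{fiber of }Z&\cN&\det\cN&\omega_Z&L&L'\\ \hline
\text{(G)}&Q^*\otimes Q'^*&K^*\otimes K'^*&h^{r+k}h'^{\,r}&h^{-r}h'^{\,-r-k}&h^a&h^{k-a}h'^{\,-k}\\
\text{(S)}&\Sym^2Q^*&\Sym^2K^*&h^{r+1}&h^{1-r}&h&h\\
\text{(A)}&\bigwedge^2Q^*&\bigwedge^2K^*&h^{r-1}&h^{-1-r}&h^{-1}&h^{-1}
\end{array}
$$
For a line bundle $\Lambda$ on $Z$ put
$$\Phi_i(\Lambda)=\Sym^i\cN\otimes\Lambda,\qquad\Psi_i(\Lambda)=(\Sym^i\cN)^*\otimes\det\cN^*\otimes\Lambda .$$
The definition of $L'$ gives
\begin{equation}\label{dual}
\Phi_i(L)^*\otimes\omega_Z=\Psi_i(L'),\qquad\Psi_i(L)^*\otimes\omega_Z=\Phi_i(L').
\end{equation}

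Since $Z\to\G$ is affine, we can compute cohomology on $\G$. We use the Cauchy formulas \cite[\S2.3]{W}. In type (G) they say that
$$\cO_Z=\bigoplus_\mu S_\mu Q\otimes S_\mu Q',\qquad \Sym^i\cN=\bigoplus_{|\lambda|=i}S_\lambda K^*\otimes S_\lambda K'^* .$$
In the other types they say that $\cO_Z=\bigoplus_\mu S_\mu Q$ and $\Sym^i\cN=\bigoplus_{|\lambda|=2i}S_\lambda K^*$. There the partitions have even rows in type (S) and even columns in type (A). In every type $\mu$ has at most $m$ parts and $\lambda$ has at most $r$ parts.

We write $(\alpha\,|\,\beta)$ for the bundle $S_\alpha Q\otimes S_\beta K$, and likewise on the second Grassmannian. We put $\lambda^*=(-\lambda_r,\dots,-\lambda_1)$, and write $\mu+a$ for the result of adding $a$ to all $m$ entries of $\mu$.

Bott's theorem \cite[Cor.~4.1.9]{W} says the following. Add $(\dots,2,1,0)$ to the sequence $(\alpha,\beta)$. If the result has a repeated entry, then $(\alpha\,|\,\beta)$ has no cohomology. Otherwise it has cohomology in one degree only, equal to the number of pairs of entries which stand in increasing order. If $(\alpha,\beta)$ is nonincreasing, then $H^0$ is the irreducible representation with highest weight $(\alpha,\beta)$.

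\begin{lemma}\label{lem:phi}
The bundles $\Phi_i(L)$ and $\Phi_i(L')$ have no higher cohomology on $Z$, and $H^0(Z,\Phi_i(L))=\cR_i$.
\end{lemma}

\begin{proof}
Note first that $(\mu-1,\lambda^*)$ is nonincreasing unless $\mu_m=\lambda_r=0$. In that case the adjacent entries $-1,0$ produce a repetition. So $(\mu+j\,|\,\lambda^*)$ has no higher cohomology for any $j\ge-1$. This proves the vanishing in types (S) and (A), and on the first Grassmannian in type (G).

On the second Grassmannian the summands are $(\mu\,|\,0^k,\lambda^*)$ for $L$, and $(\mu-k\,|\,0^k,\lambda^*)$ for $L'$. The first sequence is nonincreasing, and so is the second if $\mu_m\ge k$. If $\mu_m<k$, the shifted entry $\mu_m+r$ repeats one of the entries $r+k-1,\dots,r$ which come from the zeros. This completes the proof of the vanishing.

A section is determined by its restriction to $\Sigma_r$, where $\cN=N$ and $h=P$. So in types (G) and (S), $\cR_i$ is the subspace of $H^0(Z,\Phi_i(L))$ spanned by products of polynomial functions on $U$, elements of $\Sym^iU$, and elements of $\bigwedge^mV=H^0(\G,h)$. It is a subrepresentation. The space $H^0(Z,\Phi_i(L))$ is a sum of distinct irreducible representations, one for each pair $(\mu,\lambda)$. Multiply together the highest weight vectors of the $\mu$-summand of $\C[U]$ and of the $\lambda$-summand of $\Sym^iU$, and the appropriate power of that of $\bigwedge^mV$. Each factor is a nonzero section on the irreducible variety $Z$, so the product is nonzero. It is therefore a highest weight vector of the $(\mu,\lambda)$-summand, and $\cR_i$ contains every summand.

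In type (A), the Pfaffian of the form induced on $Q$ is a section of $h^{-1}$, which we use to trivialize $L$ over $\Sigma_r$. For even $r$, the summand $\mu=0$, $\lambda=(1^r)$ of $H^0(Z,\Phi_{r/2}(L))$ is spanned by $\theta$. The nonzero summands of $H^0(Z,\Phi_i(L))$ have $\mu_m\ge1$ or $\lambda_r\ge1$, and the second case needs $r$ even. By the same argument with products, those of the first kind lie in $N^i$ and those of the second kind lie in $\theta N^{i-r/2}$.
\end{proof}

The next lemma is the source of the exponent $d/2$. Define nondecreasing functions $b$ and $b'$ by the table
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
 &b(i)&b'(i)\\ \hline
\text{(G) with }a=k,\text{ and (S)}&2i&2i\\
\text{(G) with }a=k-1&2i&\max(0,2i-2)\\
\text{(G) with }a=k+1&\max(0,2i-2)&2i\\
\text{(A)}&4\lfloor i/2\rfloor&4\lfloor i/2\rfloor
\end{array}
$$

\begin{lemma}\label{lem:psi}
We have $H^t(Z,\Psi_i(L))=0$ for $t>b(i)$, and $H^t(Z,\Psi_i(L'))=0$ for $t>b'(i)$.
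\end{lemma}

\begin{proof}
For partitions $\mu$ and $\lambda$ put
$$\nu_j=\mu_j+m-j,\qquad\ell_s=\lambda_s+r-s,\qquad I=\#\{(j,s):\nu_j<\ell_s\}.$$
The $\nu_j$ are distinct nonnegative integers, and so are the $\ell_s$. Call a nonnegative integer a \emph{gap} if it is not one of the $\ell_s$. There are exactly $\lambda_s$ gaps below $\ell_s$. Hence
\begin{equation}\label{count}
\text{if every $\nu_j$ is a gap, then }I\le|\lambda| .
\end{equation}
The inequality is strict if some gap below $\ell_1$ is not one of the $\nu_j$.

In types (S) and (A) we have $L=L'$, and the summands of $\Psi_i(L)$ are $(\mu-r\,|\,\lambda)$. The shifted sequence is $(\nu,\ell)$. If it has no repetition, the cohomology lies in degree $I\le|\lambda|=2i$. In type (A) the columns are even. So the $\nu_j$ fall into pairs of consecutive integers. The same holds for the $\ell_s$, apart from $\ell_r=0$ when $r$ is odd, and this entry adds nothing to $I$. Each pair of $\nu$'s lies wholly above or wholly below each pair of $\ell$'s. Therefore $4$ divides $I$, and $I\le4\lfloor i/2\rfloor$.

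In type (G) put $\varepsilon=a-k$. A summand of $\Psi_i(L)$ is the exterior product of
\begin{equation}\label{summand}
(\mu-r+\varepsilon\,|\,\lambda)\quad\text{and}\quad(\mu-r\,|\,\lambda,0^k).
\end{equation}
The shifted sequences are $(\nu+\varepsilon,\ell)$ and $(\nu+k,\ell+k,k-1,\dots,0)$. Suppose neither has a repetition. Then neither $\nu_j$ nor $\nu_j+\varepsilon$ equals any $\ell_s$. Since $|\varepsilon|\le1$, these two numbers lie on the same side of every $\ell_s$. So both factors have their cohomology in degree $I$, and the total degree is $2I\le2i$ by \eqref{count}.

Suppose further that $\varepsilon=1$ and $i>0$. Let $s$ be the last index with $\lambda_s>0$. Then $\ell_s-1$ is a gap. It is not one of the $\nu_j$, because $\nu_j+1\ne\ell_s$. So $2I\le2i-2$. This proves the bound for $L$.

A summand of $\Psi_i(L')$ is the product of $(\mu-r-a\,|\,\lambda)$ and $(\mu-r-k\,|\,\lambda,0^k)$. The second shifted sequence is $(\nu,\ell+k,k-1,\dots,0)$, which has a repetition unless $\mu_m\ge k$. Writing $\mu+k$ in place of $\mu$, we obtain \eqref{summand} with $-\varepsilon$ in place of $\varepsilon$. This proves the bound for $L'$.
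\end{proof}

\section{Computing the index as a colength}

We first treat the universal case. Let $E=(U\oplus\C)^q$, with coordinates $(B_j,w_j)$, and let $\cJ=U\times E$. A pair $(M,\eta)$ gives a map
$$\gamma\colon(\C^q,0)\to\cJ,\qquad\gamma(x)=\big(M(x),(\xi_j(x),\eta_j(x))_{j}\big).$$
Let $\cT_p$ be the degree $p$ part of the quotient of $(\cR\otimes\C[E])[\zeta]$ by the elements $B_j+w_j\zeta$. It is a coherent sheaf on $\cJ$, and $\gamma^*\cT_p=T_p(X,\eta)$.

On $Z\times E$ the vectors $(B_j,w_j)$ define a map
$$\varphi\colon\cO^q\to\cN_+:=\cN\oplus\cO .$$
Since $U$ generates $\cN$, the entries of $\varphi$ are locally part of a system of coordinates. So the locus where $\varphi$ is not onto is irreducible of codimension $q-(c+1)+1=d$. We write $\pi$ also for the map $Z\times E\to\cJ$. The image $\Gamma$ of this locus under $\pi$ is irreducible of codimension $c+d=q$ in $\cJ$.

Let $\Gamma^\circ\subset\Gamma$ be the dense open set where $A\in\Sigma_r$ and $\varphi$ has corank one. It is smooth. Near $\Gamma^\circ$ the cokernel of $\varphi$ is a line bundle on $\Gamma^\circ$. Hence so is $\cT_p$ for $p\ge1$.

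\begin{theorem}\label{thm:cm}
If $p$ is balanced, then $\cT_p$ has support $\Gamma$ and projective dimension $q$. In particular it is a Cohen--Macaulay module.
\end{theorem}

\begin{proof}
We first check two inequalities:
\begin{align}
b(i)&\le p+i-1&&\text{for }0\le i\le d-1-p,\label{one}\\
j+b'(p-j)&\le d&&\text{for }0\le j\le p.\label{two}
\end{align}
Both $b(i)$ and $b'(i)$ are at most $2i$. So \eqref{one} holds whenever $2p\ge d$, and \eqref{two} holds whenever $2p\le d$. It remains to check the following cases of Definition \ref{def:bal}.

In case (2), the left side of \eqref{two} is $\max(j,2p-2-j)\le d$. In case (3), we have $i\le p+1$ and $p\ge1$, so $\max(0,2i-2)\le p+i-1$. In case (4), we have $b(p)=b'(p)=2p-2$. This gives \eqref{one} for $i=p$ and \eqref{two} for $j=0$, and the bound $2i$ suffices for the other values.

Since $\varphi$ is locally a generic matrix and $1\le p\le d$, the sheaf $\Sym^p(\coker\varphi)$ is resolved by a complex of length $d$ in the Eagon--Northcott and Buchsbaum--Rim family \cite[A2.6]{E}. Twisting by $L$, we get a resolution $C_\bullet$ of $\cF=\Sym^p(\coker\varphi)\otimes L$ with terms
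\begin{align*}
C_j&=\textstyle\bigwedge^j\C^q\otimes\Sym^{p-j}\cN_+\otimes L&&(0\le j\le p),\\
C_{p+1+i}&=\textstyle\bigwedge^{c+1+p+i}\C^q\otimes(\Sym^i\cN_+)^*\otimes\det\cN^*\otimes L&&(0\le i\le d-1-p).
\end{align*}
A term in the first line is a sum of bundles $\Phi_{i'}(L)$ with $i'\le p-j$. A term in the second line is a sum of bundles $\Psi_{i'}(L)$ with $i'\le i$.

Consider the spectral sequence $R^t\pi_*C_j\Rightarrow R^{t-j}\pi_*\cF$. For $j\le p$ only $t=0$ occurs, by Lemma \ref{lem:phi}. For $j=p+1+i$, a nonzero term has
$$t-j\le b(i)-p-1-i\le-2,$$
by Lemma \ref{lem:psi} and \eqref{one}. So the only terms of total degree at least $-1$ are $\pi_*C_1$ and $\pi_*C_0$. It follows that $\cF$ has no higher direct images, and that
$$\pi_*\cF=\coker(\pi_*C_1\to\pi_*C_0)=\cT_p .$$
The last equality is Lemma \ref{lem:phi} again. Thus $\mathbf R\pi_*C_\bullet\cong\cT_p$.

The canonical bundles of $\cJ$ and $E$ are trivial, and $\dim\cJ-\dim(Z\times E)=c$. So Grothendieck duality gives
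$$\Ext^{c+t}(\cT_p,\cO_{\cJ})\cong\mathbf R^t\pi_*(C_\bullet^*\otimes\omega_Z),$$
where $C_j^*$ is placed in degree $j$. We apply \eqref{dual}. For $j\le p$, the bundle $C_j^*\otimes\omega_Z$ is a sum of bundles $\Psi_{i'}(L')$ with $i'\le p-j$. By Lemma \ref{lem:psi} and \eqref{two}, it contributes only to degrees $t\le j+b'(p-j)\le d$. For $j>p$, it is a sum of bundles $\Phi_{i'}(L')$, and contributes only to degree $t=j\le d$. Hence the $\Ext$ modules vanish above degree $c+d=q$, and $\cT_p$ has projective dimension at most $q$.

The support of $\pi_*\cF$ lies in $\Gamma$ and contains $\Gamma^\circ$, so it equals $\Gamma$. Since $\Gamma$ has codimension $q$, the theorem follows.
\end{proof}

We will use the acyclicity lemma of Peskine and Szpiro in the following form. Over a regular local ring, a complex of free modules of length at most $q$ is acyclic if its higher homology is supported in codimension at least $q$.

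\begin{lemma}\label{lem:cons}
Let $p$ be balanced. Let $\gamma_v\colon(\C^q,0)\to\cJ$ be a holomorphic family of maps, with $v\in(\C^e,0)$ and $\gamma_0^{-1}(\Gamma)\subset\{0\}$. Then for small $v$,
$$\dim_\C(\gamma_0^*\cT_p)_0=\sum_x\dim_\C(\gamma_v^*\cT_p)_x ,$$
where the sum is over the points $x$ near the origin.
\end{lemma}

\begin{proof}
Pull back a local free resolution of $\cT_p$ of length $q$ to $\C^q\times\C^e$. The result is exact off the preimage of $\Gamma$. This preimage is finite over $\C^e$, so it has codimension at least $q$. Hence the complex is acyclic. The pullback of $\cT_p$ therefore has depth at least $e$ and is finite over $\cO_e$, so it is free over $\cO_e$. Both sides of the formula equal its rank.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be an EIDS of type {\rm(G)}, {\rm(S)} or {\rm(A)}, and let $\eta$ be a holomorphic $1$-form with an isolated zero on $X$. If $p$ is balanced, then
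$$\ind(\eta)=\dim_\C T_p(X,\eta).$$
\end{theorem}

\begin{proof}
Let $x\in X\setminus\{0\}$. At any point of $Z$ over $M(x)$, the fiber of $\cN$ is a quotient of $\cN_{M(x)}$. By \eqref{onto}, $\varphi$ is onto at every point over $\gamma(x)$. So $\gamma^{-1}(\Gamma)\subset\{0\}$, and Lemma \ref{lem:cons} applies to the maps $\gamma_v$ given by the perturbations \eqref{perturb}.

The map $(x,v)\mapsto\gamma_v(x)$ is a submersion. So for general $v$, the map $\gamma_v$ misses $\Gamma\setminus\Gamma^\circ$ and is transverse to $\Gamma^\circ$, and $M_v$ is transverse to $\Sigma_r$. Each point of $\gamma_v^{-1}(\Gamma)$ then contributes $1$ to the sum in the lemma. These are the points of $M_v^{-1}(\Sigma_r)$ at which $(dM_v,\eta_v)$ fails to map onto $\cN_{M_v(x)}\oplus\C$. In other words, they are the zeros of $\eta_v$ on $M_v^{-1}(\Sigma_r)$.
\end{proof}

The modules $R_i$ were defined as tensor products. To obtain \eqref{main} we must show that they have no torsion.

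\begin{prop}\label{prop:tf}
If $X$ is an EIDS and $b'(i)<d$, then $R_i$ is a torsion free $\cO_X$-module.
\end{prop}

\begin{proof}
By Lemma \ref{lem:phi}, duality and \eqref{dual}, we have $\Ext^{c+t}(\cR_i,\cO_U)=H^t(Z,\Psi_i(L'))$. So near $M(0)$ the module $\cR_i$ has a free resolution $F_\bullet$ of length at most $c+b'(i)<q$.

Let $x\in X\setminus\{0\}$, and let $g$ range over the group acting on $U$. By transversality, the map $\sigma(g,x')=g\cdot M(x')$ is a submersion at $(1,x)$. So $\sigma^*F_\bullet$ resolves $\sigma^*\cR_i$ there, and this module is torsion free on $\sigma^{-1}(S)$. By equivariance, $\sigma^*\cR_i$ is the pullback of $R_i$ under $(g,x')\mapsto x'$. Hence, near $x$, the module $R_i$ is torsion free and $M^*F_\bullet$ is acyclic.

By the acyclicity lemma, $M^*F_\bullet$ is acyclic at the origin too. So $R_i$ has positive depth. Its torsion is supported at the origin, and is therefore zero.
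\end{proof}

\begin{cor}\label{cor:main}
Let $X$ be an EIDS of type {\rm(G)} with $k\ge1$, let $\eta$ have an isolated zero on $X$, and put $p=\lceil d/2\rceil$. Let $J_\eta\subset N_+=N(X)\oplus\cO_X$ be generated by the columns of the Jacobian matrix of $X$ with the row $(\eta_1,\dots,\eta_q)$ added. Then
$$\ind(\eta)=\dim_\C\frac{P(X)^{k-1}N_+^{\,p}}{P(X)^{k-1}N_+^{\,p-1}J_\eta}.$$
In particular, formula \eqref{main} holds.
\end{cor}

\begin{proof}
Take $a=k-1$. Then $p$ is balanced and $b'(p)=2p-2<d$. By Proposition \ref{prop:tf}, $R_i=P(X)^aN(X)^i$ for $i\le p$. Now apply Theorem \ref{thm:main}, and use \eqref{linear} for the last statement.
\end{proof}

For maximal minors the module can be written directly in terms of the entries of $M$.

\begin{cor}\label{cor:max}
Let $X$ be an EIDS of type {\rm(G)} with $r=1$. Suppose that $dx_q$ has an isolated zero on $X$ and that $p$ is balanced. Let $y$ and $z$ be columns of $n+k$ and $n$ variables. Then $\ind(dx_q)$ is the dimension of the part of bidegree $(p,p+a)$ in $(y,z)$ of the ring
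$$\cO_q[y,z]\Big/\Big(Mz,\ y^tM,\ y^t\frac{\partial M}{\partial x_1}z,\ \dots,\ y^t\frac{\partial M}{\partial x_{q-1}}z\Big).$$
\end{cor}

\begin{proof}
The ideal $(Az,y^tA)$ of $\C[U][y,z]$ defines a variety of complexes, and so it is radical \cite{DS}. Let $D_i$ be the part of bidegree $(i,i+a)$ of the quotient ring.

For $i>0$, an element of $D_i$ vanishes where $y=0$ or $z=0$. So it is determined by its values on the locus where $y\ne0$ and $z\ne0$. This locus is irreducible and maps onto $S$. Hence $D_i$ is a torsion free $\cO_S$-module. The same holds for $i=0<a$, using the locus where $y=0$ and $z\neq0$.

Over $\Sigma_1$, the elements of $D_i$ are the forms of bidegree $(i,i+a)$ on $K'\times K$, that is, sections of $\Phi_i(L)$. The monomials correspond to the generators of $\cR_i$. So $D_i=\cR_i$, unless $i=a=0$, when $D_0$ merely maps onto $\cR_0$. The corollary now follows from \eqref{linear} and Theorem \ref{thm:main}.
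\end{proof}

We finish with the cases in which no balanced $p$ exists. If $d=1$, then $X$ is a smoothable curve, and it is classical that $\ind(\eta)=\dim\omega_X/\cO_X\eta$, where $\omega_X$ is the dualizing module (cf.\ \cite{MvS}). The other case is the following.

\begin{prop}\label{prop:odd}
In type {\rm(S)}, let $d=2p+1\ge3$. Let $\overline{\cT}_p$ be the quotient of $\cT_p$ by the sections supported over $S\setminus\Sigma_r$. Then $\ind(\eta)=\dim_\C\gamma^*\overline{\cT}_p$ for every EIDS $X$ and every $\eta$ with an isolated zero on $X$.
\end{prop}

\begin{proof}
We follow the proof of Theorem \ref{thm:cm}. Inequality \eqref{two} holds, and \eqref{one} is weakened to $b(i)\le p+i$. So the terms with $j>p$ have total degree at most $-1$. It is still true that $\cF$ has no higher direct images. But now $\pi_*\cF$ is only a quotient of $\cT_p$, equal to it over $\Sigma_r$.

The duality argument shows that $\pi_*\cF$ is Cohen--Macaulay with support $\Gamma$. Thus it has no sections supported over $S\setminus\Sigma_r$, and it equals $\overline{\cT}_p$. The proofs of Lemma \ref{lem:cons} and Theorem \ref{thm:main} now apply to $\overline{\cT}_p$.
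\end{proof}

\section{Consequences for the multiplicity of the pair, the smoothing and the Whitney conditions}

We begin by computing the two terms of \eqref{gr} separately. The polar variety $\Gamma_d(S)$ is the closure of the set of points of $\Sigma_r$ at which $c+d-1=q-1$ general matrices $B_1,\dots,B_{q-1}\in U$ fail to span the normal space \cite[Prop.~2.2]{GR}.

\begin{cor}\label{cor:polar}
Let $X$ be an EIDS and let $p$ be balanced. Then
$$M\cdot\Gamma_d(S)=\dim_\C R_p/(B_1,\dots,B_{q-1})R_{p-1}.$$
If $X$ is smoothable of type {\rm(G)} and the coordinates are general, then
$$e(JM(X),N(X))=\dim_\C\frac{R_p}{(\xi_1,\dots,\xi_{q-1})R_{p-1}}-\dim_\C\frac{R_p}{(B_1,\dots,B_{q-1})R_{p-1}} .$$
\end{cor}

\begin{proof}
The $B_j$ are general sections of the globally generated bundle $\cN$. So the locus in $Z$ where they fail to span $\cN$ is empty, or reduced of pure codimension $d$. At the general point of each component, the matrix $A$ lies in $\Sigma_r$ and the corank is one. The image of this locus is $\Gamma_d(S)$. The same argument applies on the $d$-dimensional manifold $(X\setminus\{0\})\times_UZ$. It shows that $M^{-1}(\Gamma_d(S))\subset\{0\}$ as germs.

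Apply Lemma \ref{lem:cons} to the maps
$$\gamma_v(x)=\big(M(x)+v,\,(B_1,0),\dots,(B_{q-1},0),(0,1)\big),\qquad v\in U.$$
For general $v$, the map $M+v$ meets $\Gamma_d(S)$ transversally at general points, and each of them contributes $1$. This proves the first formula. The second follows from the first, Theorem \ref{thm:main} and \eqref{gr}, which is \cite[Thm.~2.3 and Cor.~3.4]{GR}.
\end{proof}

Next we turn to topology. Let $X_i$ be a general linear section of $X$ of dimension $i$. For $i\ge1$ it is an EIDS, and we put $m_i(X)=m_i(X_i)$. We put $m_0(X)=\dim_\C\cO_{X_0}$. For $i<d$ these are the usual polar multiplicities. By section 4, each of $m_0(X),\dots,m_d(X)$ is the length of one module.

\begin{cor}\label{cor:euler}
Let $X$ be smoothable, let $p$ be balanced, and let $f\colon(\C^q,0)\to(\C,0)$ be such that $df$ has an isolated zero on $X$. Then for small general $\delta$,
$$\chi(X_v)-\chi(X_v\cap f^{-1}(\delta))=(-1)^d\dim_\C T_p(X,df).$$
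\end{cor}

\begin{proof}
By Morse theory, the left side is $(-1)^d$ times the number of critical points of a Morsification of $f$ on $X_v$ (cf.\ \cite{EG,NOT1}). This number is $\ind(df)$.
\end{proof}

This is the L\^e--Greuel formula for determinantal singularities. Applied to successive linear sections, it gives $\chi(X_v)=\sum_i(-1)^im_i(X)$ as an alternating sum of $d+1$ lengths, exactly as for complete intersections. For an arbitrary EIDS of type (G), the number $\chi(X_v)$ is an explicit integer combination of the numbers $m_i(M^{-1}(\overline\Sigma_\rho))$ with $\rho\ge r$ \cite{EG,GGR}. So it too is a combination of lengths, whatever the size of the matrix.

\begin{cor}\label{cor:whitney}
Let $X_y$, $y\in(\C,0)$, be a family of smoothable singularities of type {\rm(G)} at the origin, defined by matrices $M_y$. Suppose each $M_y$ is transverse to the strata of $S$ on a fixed punctured neighborhood of the origin. Then the family is Whitney equisingular if and only if the $d+1$ lengths which compute $m_0(X_y),\dots,m_d(X_y)$ are independent of $y$.
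\end{cor}

\begin{proof}
By \cite{NOT2}, such a family is Whitney equisingular if and only if the polar multiplicities $m_0,\dots,m_d$ are constant.
\end{proof}

When $p=1$ and the factor $P$ is absent, our module has a meaning in deformation theory. If $I$ is the ideal of $X$, the first order deformations of the pair $(X,f)$ form the space
$$T^1(X,f)=(\Hom(I,\cO_X)\oplus\cO_X)/J_{df}.$$
For space curves, the next result is the theorem of Mond and van Straten \cite{MvS}.

\begin{cor}\label{cor:tau}
Let $X$ be an isolated singularity of dimension $d\ge1$. Suppose $X$ is Cohen--Macaulay of codimension two with $d\le2$, or Gorenstein of codimension three with $d\le3$. If $f$ has an isolated critical point on $X$, then $\dim T^1(X,f)$ is the number of critical points of a Morsification of $f$ on a smoothing of $X$.
\end{cor}

\begin{proof}
By the structure theorems of Hilbert--Burch and Buchsbaum--Eisenbud, $X$ is a smoothable EIDS. It is of type (G) with $k=r=1$, or of type (A) with $r=3$. All its deformations come from deformations of the matrix (see \cite{FZ}), so $N(X)=\Hom(I,\cO_X)$. Take $a=0$ in type (G). Then $p=1$ is balanced and $b'(1)=0$. By Proposition \ref{prop:tf}, $T_1(X,df)=T^1(X,f)$. Now apply Theorem \ref{thm:main}.
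\end{proof}

\section{Two examples}

In this section we test the formula on two examples from \cite{GR}. The first shows that $p$ cannot be replaced by $1$. The second shows that $P$ cannot be omitted, and that the formula distinguishes two smoothings of the same singularity.

\begin{example}
Up to a renaming of variables, the threefolds in section 5 of \cite{GR} are defined by the maximal minors of
$$M=\begin{pmatrix}x_1&x_2\\x_2&x_3\\x_3+x_5^j&x_4\end{pmatrix}.$$
Take $\eta=dx_5$, $a=0$ and $p=2$. The four bilinear forms of Corollary \ref{cor:max} are the coefficients of the polynomial $(y_1+y_2t+y_3t^2)(z_1+z_2t)$. They have no common zero on $\mathbb P^2\times\mathbb P^1$. So we have an exact Koszul complex
$$0\to\cO(-2,-2)\to\cO(-1,-1)^4\to\cO^6\to\cO(1,1)^4\to\cO(2,2)\to0 .$$
None of its terms has higher cohomology. Hence the four forms generate everything in bidegree $(2,2)$, and the index is $0$. In \cite{GR} the vanishing of $m_3$ was deduced, for $j\le5$, from the computations of \cite{DP}.

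On the other hand, four forms cannot span the six-dimensional space of bilinear forms. So the module $T_1=N(X)/JM_H$ is not zero.
\end{example}

\begin{example}
Let $Y\subset\C^5$ be the cone over the rational normal quartic. It is defined by the $2\times2$ minors of either of the matrices
$$\begin{pmatrix}x_1&x_2\\x_2&x_3\\x_3&x_4\\x_4&x_1+u\end{pmatrix},\qquad
\begin{pmatrix}x_1&x_2&x_3\\x_2&x_3&x_4\\x_3&x_4&x_1+u\end{pmatrix}.$$
The first is of type (G) with $k=2$, and the second is of type (S). In the language of \cite{GR}, they give two landscapes of $Y$. Take $\eta=du$ and $p=1$, with $a=1$ in type (G). In both cases the module is the cokernel of the map $(M^*P)^4\to M^*(PN)$ given by $\xi_1,\dots,\xi_4$.

By Lemma \ref{lem:phi}, the modules $PN$ and $P$ have $12$ and $2$ minimal generators in the first case, and $15$ and $3$ in the second. So the cokernels need at least $12-8=4$ and $15-12=3$ generators. The two smoothings are known to have Euler characteristics $2$ and $1$. The section $u=0$ consists of four lines, and its smoothing has Euler characteristic $-2$. So the indices are $4$ and $3$, and these generators account for the whole of each module.

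The surface in section 6 of \cite{GR} is obtained from $Y$ by substituting $u=x_5^2$. The modules \eqref{linear} involve only derivatives with respect to $x_1,\dots,x_4$. So they are pulled back along a flat map of degree two, and their lengths double. We get $8$ and $6$, the values found by computer in \cite[Prop.~6.3]{GR}.

Finally, suppose we omit $P$ for the first matrix, so that we use bidegree $(1,1)$ in Corollary \ref{cor:max}. The resulting module is graded by the degree in $x_1,\dots,x_4,u$. It has dimension $8-4=4$ in degree zero. In degree one there are $40$ monomials. The equations $Mz=0$ and $y^tM=0$ impose at most $16+4-1=19$ conditions, and the $\xi_j$ impose at most $20$. So the length is at least $5$, while the index is $4$.
\end{example}

\end{document}
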